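\documentclass[11pt,leqno]{article}
\usepackage[total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}
\newcommand{\pf}{\noindent\textbf{Proof}.\quad}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\ }
\newcommand{\ve}{\varepsilon}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\title{On the List Edge Coloring Conjecture for graphs\\ with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
The List Edge Coloring Conjecture states that the list chromatic index $\chi'_\ell(G)$ of a graph $G$ equals its chromatic index $\chi'(G)$. We prove the following for every $\ve>0$ and every simple graph $G$ of sufficiently large order $n$ with minimum degree at least $(1/2+\ve)n$.

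(1) If $n$ is even, then $\chi'_\ell(G)=\chi'(G)$. Moreover, $G$ is $\Delta(G)$-edge-choosable if and only if it has no overfull subgraph. This is a list version of the Overfull Conjecture for these graphs.

(2) For either parity of $n$, we have $\chi'_\ell(G)\le\Delta(G)+1$, as conjectured by Vizing in 1976.

(3) If $G$ is regular, then $\chi'_\ell(G)=\chi'(G)$. In particular, the list version of the 1-Factorization Conjecture holds asymptotically.

The proof shows that a list assignment either has room to spare or is close to one of two explicit types, and then colors each type exactly.

\section{Introduction}

Graphs in this paper are simple. We write $e(G)$, $\delta(G)$, $\Delta(G)$ and $\chi'(G)$ for the number of edges, minimum degree, maximum degree and chromatic index of $G$. By Vizing's theorem, $\chi'(G)\in\{\Delta(G),\Delta(G)+1\}$. A subgraph $H$ of $G$ is \emph{overfull} if $e(H)>\Delta(G)\lfloor |V(H)|/2\rfloor$, and such a subgraph forces the larger value. Chetwynd and Hilton~\cite{CH} conjectured that dense graphs have no other obstruction.

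\begin{CON}[Overfull Conjecture]\label{con:overfull}
If $\Delta(G)>|V(G)|/3$ and $G$ has no overfull subgraph, then $\chi'(G)=\Delta(G)$.
\end{CON}

A special case is the 1-Factorization Conjecture for regular graphs of even order $n$ and degree at least about $n/2$, proved for large $n$ in~\cite{CKLOT}. Plantholt and Shan proved Conjecture~\ref{con:overfull} for large even $n$ and $\delta(G)\ge(1/2+\ve)n$~\cite{PS1}, and extended this to multigraphs~\cite{PS2}. Chen, McDonald and Shan~\cite{CMS} needed only $\Delta(G)\ge(1/2+\ve)n$, and Chen, Folz and Shan~\cite{CFS} have now proved the conjecture for all large graphs.

Much less is known when each edge $e$ must receive a color from its own list $L(e)$. We call such a proper edge coloring an \emph{$L$-coloring}. A graph is \emph{$k$-edge-choosable} if it has an $L$-coloring whenever all lists have size $k$, and the least such $k$ is the \emph{list chromatic index} $\chi'_\ell(G)$. The two central problems are the following; see~\cite{JT} for their history.

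\begin{CON}[List Edge Coloring Conjecture]\label{con:list}
Every graph $G$ satisfies $\chi'_\ell(G)=\chi'(G)$.
\end{CON}

\begin{CON}[Vizing~\cite{V}]\label{con:vizing}
Every graph $G$ satisfies $\chi'_\ell(G)\le\Delta(G)+1$.
\end{CON}

Galvin~\cite{G} proved Conjecture~\ref{con:list} for bipartite graphs. Kahn~\cite{K} proved that $\chi'_\ell(G)=(1+o(1))\Delta(G)$, and Molloy and Reed~\cite{MR} improved the error term. H\"aggkvist and Janssen~\cite{HJ} settled complete graphs of odd order. For complete graphs of even order, the polynomial method gives $K_{p+1}$ (Schauz~\cite{S}) and $K_{p-1}$, $K_{2p}$ (Jafari~\cite{J}), where $p$ is an odd prime. We prove the list version of the theorem of Plantholt and Shan~\cite{PS1}.

\begin{THM}\label{thm:even}
For every $\ve>0$ there is an $n_0$ such that the following holds. If $G$ has even order $n\ge n_0$ and $\delta(G)\ge(1/2+\ve)n$, then $\chi'_\ell(G)=\chi'(G)$. This number is $\Delta(G)$ if and only if $G$ has no overfull subgraph.
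\end{THM}

\begin{THM}\label{thm:all}
For every $\ve>0$ there is an $n_0$ such that the following holds. If $G$ has order $n\ge n_0$ and $\delta(G)\ge(1/2+\ve)n$, then $\chi'_\ell(G)\le\Delta(G)+1$. If $G$ is also regular, then $\chi'_\ell(G)=\chi'(G)$.
\end{THM}

In particular, every $k$-regular graph of large even order $n$ with $k\ge(1/2+\ve)n$ is $k$-edge-choosable. Two disjoint odd cliques show that $1/2$ cannot be lowered in this statement. We do not decide whether $\chi'_\ell(G)=\Delta(G)$ when $n$ is odd and $\chi'(G)=\Delta(G)$, and we do not treat multigraphs. Both theorems follow from the next one.

\begin{THM}\label{thm:main}
For every $\ve>0$ there is an $n_0$ such that the following holds. Let $G$ have even order $n\ge n_0$ and $\delta(G)\ge(1/2+\ve)n$, and let $k$ be an integer with $\Delta(G)\le k\le n$. If $e(G-v)\le k(n-2)/2$ for every vertex $v$, then $G$ is $k$-edge-choosable.
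\end{THM}

The proof starts from the fractional coloring that spreads each edge evenly over its list. If a small perturbation leaves spare capacity at many vertices, we round it. Otherwise a typical list is close to $K\cup O_u\cup O_v$, where $K$ is common to nearly all edges and $O_u,O_v$ depend only on the two ends. There may then be no spare capacity at all, so the few colors and vertices that deviate from this pattern have to be accounted for exactly.

We use the matching theorem of Ehard, Glock and Joos~\cite{EGJ} and the prescribed-palette theorem from the preprint~\cite{CFS}. Several ideas come from earlier work. Extending small matchings and finishing with K\"onig's theorem goes back to Perkovi\'c and Reed~\cite{PR}, and splitting into random bipartite pieces is used by Ferber and Jain~\cite{FJ}. Combining a nibble with a random reserve is standard; see~\cite{KKKMO}. Lemma~\ref{lem:flow} is a rainbow path argument in the spirit of~\cite{AKZ}. Results like Lemma~\ref{lem:exact}(a) for complete bipartite and complete graphs appear in~\cite{ACM,CP}.

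Section 2 contains notation and three coloring lemmas. We prove Theorem~\ref{thm:main} in Section 3 and deduce Theorems~\ref{thm:even} and~\ref{thm:all} in Section 4.

\section{Notation and preliminaries}

We fix $0<\ve<1/10$ and $\beta=10^{-10}\ve^2$, and take $n$ large. Constants in $O(\cdot)$ may depend on $\ve$. The small parameters in our hierarchies are fixed powers $n^{-a}$ with $0<a<10^{-7}$. For two such parameters, $\alpha\ll\gamma$ means that $\alpha\le\gamma^C$ for a suitably large constant $C$. Thus constants and logarithms are negligible, and a finite chain of parameters can be inserted at any $\ll$. We omit roundings that do not matter.

We use the theorems of Dirac, Hall and K\"onig freely. We also use Chernoff's bounds, including the versions for sampling without replacement and for sequential choices with bounded conditional expectations. Unless another union bound is given, ``with high probability'' refers to these bounds and a union bound over polynomially many events.

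Given lists $L$, a \emph{triple} is $(e,c)$ with $e$ an edge and $c\in L(e)$, and a \emph{pair} is $(v,c)$ with $v$ a vertex and $c$ a color. Let $\lambda(v,c)$ be the proportion of edges at $v$ whose lists contain $c$. Suppose that all lists have size $k$, so that $\sum_c\lambda(v,c)=k$. The \emph{top colors} at $v$ are $k$ colors with the largest values of $\lambda(v,c)$. We set
$$\dev(v)=\sum_{c\text{ top}}(1-\lambda(v,c))=\sum_{c\text{ not top}}\lambda(v,c).$$
If $d(v)\ge k/2$, then
\begin{equation}\label{eq:dev}
\parbox{.85\textwidth}{$\dev(v)\le4m$ whenever some set of at most $k+m$ colors contains all but $m$ colors of all but $m$ of the lists at $v$.}
\end{equation}

\begin{THM}[{\cite[Theorem 1.2]{EGJ}}]\label{thm:EGJ}
Let $0<a<1$, $r\ge2$, $b=a/(50r^2)$, and let $\Delta$ be large. Let $\mathcal H$ be an $r$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-a}$, and at most $\exp(\Delta^{b^2})$ edges. Given at most $\exp(\Delta^{b^2})$ nonnegative weight functions $w$ on $E(\mathcal H)$, there is a matching $M$ with $w(M)=(1\pm\Delta^{-b})w(E(\mathcal H))/\Delta$ for each of them that satisfies $w(E(\mathcal H))\ge\Delta^{1+a}\max w$.
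\end{THM}

The following is the ordinary case, with walks of length three, of the prescribed-palette theorem.

\begin{THM}[{\cite[Section 2.2]{CFS}}]\label{thm:CFS}
For every $b>0$ there are $a>0$ and $m_0$ such that the following holds. Let $W$ be a graph on $m\ge m_0$ vertices with at least $bm^2$ walks of length three from $u$ to $v$, for all $u,v$, including $u=v$. Let $P(v)\subseteq\{1,\dots,\Delta\}$ satisfy $|P(v)|=d_W(v)\ge\Delta-am$. Suppose that each color lies in an even number of the sets $P(v)$ and is absent from at most $am$ of them. Then $W$ has a proper edge coloring in which the colors at each vertex $v$ are exactly $P(v)$.
\end{THM}

Our first lemma finds sparse partial colorings with prescribed counts. Let $H$ be bipartite with parts $A,B$, and give each edge $e$ a set $S(e)$ of colors. At each vertex, divide the colors into at most four \emph{classes}. Form a network with a node for each pair, a node for each class, and some auxiliary nodes. Its arcs are as follows.
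\begin{enumerate}[---]
\item For $a\in A$, $b\in B$ and $c\in S(ab)$, a \emph{triple arc} goes from $(a,c)$ to $(b,c)$. An arc goes from each class at $a$ to each of its pairs, and from each pair at $b$ to its class. All these arcs have bounds $0$ and $1$.
\item Each class has one \emph{class arc}, with upper bound at most $M$. It comes from an auxiliary node if the class is at a vertex of $A$, and goes to an auxiliary node otherwise.
\item There are arbitrary arcs between auxiliary nodes.
\end{enumerate}
All lower and upper bounds are nonnegative integers.

\begin{LEM}\label{lem:flow}
Suppose that for every $F\subseteq H$ with $\Delta(F)\le8M+4$, some feasible real circulation vanishes on the triple arcs of all $e\in E(F)$ with $|S(e)|\ge2$. Then some feasible integral circulation uses at most one triple arc of each edge. The triples it uses form a proper partial coloring of $H$.
\end{LEM}

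\pf Consider integral circulations that obey the upper bounds and use at most one triple arc of each edge. Choose one, $f$, that minimizes the total violation of the lower bounds. Suppose that an arc $yz$ is below its lower bound.

Grow a maximal tree from $z$, traversing arcs forwards when they are below their upper bounds and backwards when they are above their lower bounds. A triple arc of $e$ may be traversed forwards only if $f$ uses no triple arc of $e$, and the tree path to its tail traverses no triple arc of $e$ forwards. The node set $U$ of the tree does not contain $y$, since otherwise we could improve $f$ along a cycle.

Let $N_v$ be the set of pair and class nodes at $v$. Call a forward triple arc of the tree, on the edge $ab$, \emph{guarded} if it has a descendant in $N_a$. The tree enters $N_a$ only along class arcs and reversed used triple arcs, so it does so at most $4M+4$ times. Each guarded arc leaving $N_a$ is the last exit before one of these entries. Hence there are at most $4M+4$ guarded arcs at $a$. Likewise, each guarded arc entering $N_b$ is the last entry before one of at most $4M+4$ exits from $N_b$.

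Let $F$ consist of the edges used by $f$ and the edges with a guarded arc, and let $g$ be the circulation given for $F$. By maximality, $f\ge g$ on every arc leaving $U$. Also $f\le g$ on every arc entering $U$, strictly on $yz$. This contradicts conservation of flow. \qed

\medskip
The second lemma deals with colors that are in nearly all lists.

\begin{LEM}\label{lem:exact}
Let $\theta\ll\zeta$. Let $G$ have between $(1-\theta)n$ and $n$ vertices, with all degrees $d\pm\theta n$ and at least $(1/2+\ve/2)n$. Let $L$ be a list assignment and $K$ a set of $\kappa\le n$ colors. For $t\in K$, let $V_t$ be a set of even size that omits at most $\theta n$ vertices. Suppose that each vertex lies in all but $\theta n$ of the sets $V_t$, that each list misses at most $\theta n$ colors of $K$, and that $t$ is missing from at most $\theta n$ lists at each $v\in V_t$. Call a partial $L$-coloring from $K$ \emph{exact} if each color $t$ forms a perfect matching of $V_t$.
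\begin{enumerate}[(a)]
\item If $d(v)=|\{t:v\in V_t\}|$ for all $v$, then there is an exact coloring, and it colors every edge.
\item Suppose that $\kappa+\zeta n\le d$, and let $H$ contain each edge independently with probability $(\kappa+\zeta n)/d$. With high probability, some exact coloring colors at most $\zeta n$ edges outside $H$ at each vertex.
\end{enumerate}
\end{LEM}

\pf Let $r=\lceil\theta^{-1/10}\rceil$. By Dirac's theorem we can choose the matchings of any $\theta^{1/3}n$ colors one at a time. So we may assume that $\kappa\ge\theta^{1/3}n$ and, after treating fewer than $r$ colors in this way, that $r$ divides $\kappa$. Partition $K$ at random into blocks $K_i$ of size $r$. With high probability each list misses at most $\log n$ colors of each block.

For each $i$ in turn, let $Z_i$ consist of the at most $r\theta n$ vertices omitted by some $V_t$ with $t\in K_i$, together with about $\theta^{1/2}n$ random vertices. Choose it so that $U_i=V(G)\setminus Z_i$ has even size. For $t\in K_i$, each vertex of $Z_i\cap V_t$ is joined to more than half of this set by uncolored edges whose lists contain $t$. We color a perfect matching of $Z_i\cap V_t$ with $t$. Each vertex lies in at most $\theta n+2\theta^{1/2}\kappa/r$ sets $Z_i$, so this colors at most $\theta^{1/3}n$ edges at each vertex. It remains to give each $t\in K_i$ a perfect matching of $U_i$.

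Split $U_i$ at random into halves $A_i,B_i$ of size $N$. An uncolored edge \emph{fits} $i$ if it joins $A_i$ to $B_i$ and its list contains $K_i$. Each vertex of $U_i$ has $d/2\pm O(\theta^{1/3}n)$ such edges, and each edge fits at most $(1/2+\theta^{1/3})\kappa/r$ blocks. Put $D=(1-\beta)r$ in (a) and $D=(1+\zeta/2)r$ in (b). Independently assign each edge to at most one block, choosing each block that it fits with probability $2D/d$. In (a), each edge stays unassigned with probability at least $\beta/2$. In (b), the total probability is at most $(\kappa+\zeta n)/d$, so we may assume that all assigned edges lie in $H$.

With high probability, the graph assigned to $i$ has degrees $(1\pm r^{-1/3})D$ and satisfies
\begin{equation}\label{eq:cut}
e(X,Y)\ge\frac{\ve r}{20}\min\{|X|,|Y|\}\quad\text{for $X\subseteq A_i$, $Y\subseteq B_i$ with $|X|+|Y|\ge N$.}
\end{equation}
Indeed, it is enough to get twice this bound when $|X|+|Y|=N$ and $|X|\le|Y|$. Then at least $\ve N|X|/3$ edges between $X$ and $Y$ fit $i$, and there are at most $n^{2|X|}$ choices of the two sets for each size of $X$.

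Put $r_0=\lceil2\beta r\rceil$ in (a) and $r_0=0$ in (b). Let $|X|\le|Y|$ and $s=|X|+|Y|-N>0$. The degree bounds give $e(X,Y)\ge Ds-2r^{-1/3}D|X|$. Together with \eqref{eq:cut}, used when $s\le\ve|X|/20$, this gives $e(X,Y)\ge(r-r_0)s$. By the max-flow min-cut theorem, the graph assigned to $i$ has an $(r-r_0)$-regular spanning subgraph $H_i$. In (b) we color $H_i$ with $K_i$ by K\"onig's theorem, and we are done.

In (a), let $W$ consist of the uncolored edges in no $H_i$. Then $d_W(v)=r_0|\{i:v\in U_i\}|$. Since $W$ contains the unassigned edges, with high probability it has $\Omega(n^2)$ walks of length three between any two vertices. By Theorem~\ref{thm:CFS}, $W$ decomposes into $r_0$-regular graphs $W_i$ on the sets $U_i$.

Fix $i$. The graph $W_i$ has equally many edges inside $A_i$ and inside $B_i$, and we pair these up. A \emph{unit} is such a couple of edges, or a single edge of $W_i$ between $A_i$ and $B_i$. Take $q=\lceil\sqrt\beta r\rceil$ colors of $K_i$. Color the units one at a time, each with a random one of these colors that is in its lists and keeps the coloring proper. There are always at least $q/2$ choices. So with high probability each color covers at most $10\sqrt\beta r$ of the $H_i$-neighbors of each vertex.

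We extend the $q$ color classes in turn to perfect matchings of $U_i$, using edges of $H_i$. Suppose that a class covering the set $S$ cannot be extended. Since $|S\cap A_i|=|S\cap B_i|$, Hall's theorem gives nonempty $X\subseteq A_i\setminus S$ and $Y\subseteq B_i\setminus S$ with $|X|+|Y|>N-|S|/2$ and no unused edge of $H_i$ between them. We may assume that $|X|\le|Y|$. Then at most $(2\beta r+q+10\sqrt\beta r)|X|$ assigned edges join $X$ to $Y\cup(S\cap B_i)$, contrary to \eqref{eq:cut}. After the extensions, the rest of $H_i$ is $(r-q)$-regular and bipartite, and we color it with the other colors of $K_i$. \qed

\medskip
The third lemma rounds a fractional coloring. Given weights $x(e,c)$ on the triples, the \emph{load} of the pair $(v,c)$ is $\sum_{e\ni v}x(e,c)$.

\begin{LEM}\label{lem:round}
Let $s_2\ll\eta_2\ll s_1\ll\eta_1\ll s_0\ll\alpha$. Let $G$ have at most $2n$ vertices and $\Delta(G)\le n$. Let the triples of a list assignment $L$ have weights between $1/(2n)$ and $1/(\alpha n)$, summing to $1$ on each edge. Partition $V(G)$ into $V_0,V_1,V_2$, and give each vertex $v$ a set $P_v$ of colors, empty for $v\in V_0$. Suppose that every $v\in V_i$ satisfies the following.
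\begin{enumerate}[(a)]
\item Each color outside $P_v$ has load at most $1-s_i$ at $v$.
\item If $P_v\ne\emptyset$, then $|P_v|\ge\alpha n$, and there is a set $Y_v$ of at least $\alpha n$ edges from $v$ to $V_{i-1}$ whose lists each contain at least half of $P_v$. Each $c\in P_v$ is missing from at most $\eta_in$ of these lists. Its load is at least $1-\eta_i$, and is at most $1+\eta_2$ if $i=1$ and at most $1$ if $i=2$.
\item If $P_v\ne\emptyset$ and $j(v):=d(v)-|P_v|>0$, then each list on $Y_v$ has at least $j(v)$ colors outside $P_v$. The triples at $v$ with colors outside $P_v$ have total weight $w(v)\ge(1+s_i)j(v)$. If $w(v)<n^{0.1}$, the same lower bound holds when we count only edges with at most $n^{0.7}$ colors outside $P_v$.
\end{enumerate}
Then $G$ has an $L$-coloring.
\end{LEM}

\pf Choose $\xi\ll\rho_2\ll p_2\ll s_2$, $\eta_2\ll\rho_1\ll p_1\ll s_1$ and $\eta_1\ll\rho_0\ll s_0$. Call $v$ a \emph{station} if $P_v\ne\emptyset$. A station is \emph{small} if $j(v)>0$ and $w(v)<n^{0.1}$, and \emph{large} if $j(v)>0$ and $w(v)\ge n^{0.1}$.

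\step{Step 1: Reserves.} For each station $v\in V_i$, put each edge of $Y_v$ into a set $E_v$ with probability $p_i$. Reserve each pair at $V_i$ with probability $\rho_i$, and give each reserved pair a uniformly random type $1$, $2$ or $3$. Delete the triples that use a reserved pair or an edge of some $E_v$. Divide the weight of each other triple between $V_i$ and $V_{i'}$ by $(1-\rho_i)(1-\rho_{i'})$.

With high probability, each remaining edge has weight $1\pm\xi/4$ and all loads are less than $1$. At a station $v\in V_i$, each unreserved color of $P_v$ has load between $1-2\eta_i$ and $1-\alpha p_i/4$. A large station keeps all but an $s_i/4$ proportion of $w(v)$.

For a small station, consider the weight counted in the last sentence of (c). Each edge carries at most $n^{-0.29}$ of it. So the edge reserves and the reserves at other vertices remove only an $O(p_i)$ proportion, with high probability. Markov's inequality, applied to the pairs reserved at $v$, shows that at least $(1+s_i/2)j(v)$ remains with probability $1-O(\rho_i/s_i)$.

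\step{Step 2: Tokens.} Let $v$ be small. A color outside $P_v$ is \emph{heavy} at $v$ if its current load is at least $n^{-0.01}$. A triple at $v$ is \emph{light} if its color is neither heavy nor in $P_v$, and its edge has at most $n^{0.7}$ colors outside $P_v$. Let $w_0$ be the weight of the light triples. Place end to end one interval for each heavy color, with length its load, and one interval of length $w_0$. Take a uniformly random translate of $\mathbb Z$, independently for each $v$.

If the interval of a heavy color $c$ contains a point, divide the weights of its triples at $v$ by its load, and call $(v,c)$ a \emph{token} of $v$. Otherwise delete these triples. Suppose that the last interval contains $m$ points. If $w_0\ge n^{-0.005}$, create $m$ new tokens of $v$, and replace each light triple by $m$ copies, one for each token, with the weight divided by $w_0$. If $w_0<n^{-0.005}$, do nothing.

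These operations preserve the expected weight of each triple. Each end multiplies it by at most $n^{0.01}$, and at most $3n^{0.7}$ triples on an edge are affected. Thus, with high probability, the conclusions of Step 1 on edge weights, on colors of $P_v$ and on large stations change only by $O(n^{-0.05})$. All loads are at most $1+n^{-0.05}$, and each token carries weight $1\pm n^{-0.05}$. By Markov's inequality we may also assume that all but $\sqrt{\rho_i}\,n/2$ small stations of $V_i$ have at least $\lfloor(1+s_i/2)j(v)\rfloor$ tokens.

\step{Step 3: The nibble.} Each triple, or copy of a triple, gives a hyperedge consisting of its edge, its two pairs and its new tokens. Pad it to size five with private vertices, and keep it with probability $n^{0.9}$ times its weight. With high probability the degrees are at most $(1+\xi)n^{0.9}$. The codegrees are $O(n^{0.895})$, the largest being between a new token and a pair at the same vertex.

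Apply Theorem~\ref{thm:EGJ} with $a=0.005$. For polynomially many prescribed sets of triples, each of weight at least $n^{0.05}$, we obtain a partial $L$-coloring that uses $1\pm3\xi$ times the weight of each set. We include one more weight function, in which a token of $v$ counts as the reciprocal of the number of tokens of $v$. Put $\mu_i=\alpha^2\rho_{i-1}p_in/100$. We can then ensure the following.
\begin{enumerate}[(1)]
\item At each vertex, at most $5\xi n$ edges outside the sets $E_v$ are uncolored.
\item All stations $v\in V_i$, except for at most $\sqrt{\rho_i}\,n$ small ones, see at least $j(v)$ colors outside $P_v$.
\item For each $u\in V_{i-1}$ and each $c$, at most $10\eta_ip_in$ stations $v$ have $vu\in E_v$ and $c\in P_v$ unused at $v$.
\item For $v\in V_i$ and $vu\in E_v$, at least $\mu_i$ colors $c\in P_v\cap L(vu)$ have $(u,c)$ of type $2$ and $(v,c)$ unreserved and unused.
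\end{enumerate}
For (2), a small station that has $\lfloor(1+s_i/2)j(v)\rfloor$ or more tokens and fails must miss an $s_i/3$ proportion of them, while these proportions sum to $O(\xi n)$. Properties (3) and (4) follow from the lower and upper bounds on the loads of colors of $P_v$, respectively.

\step{Step 4: Completion.} Each edge has $\Omega(\alpha\rho_2^2n)$ colors that have type $1$ at both ends. We color the edges in (1) greedily with these. Then we color the sets $E_v$, first for $V_2$ and then for $V_1$. Fix $i$, and write $\rho=\rho_{i-1}$ and $\mu=\mu_i$.

We first repair the exceptions $v$ in (2), using edges of $E_v$ and pairs of type $3$ at their other ends. Call a color outside $P_v$ \emph{frequent} if it is in at least half of the lists on $E_v$. Let $j'(v)$ be $j(v)$ minus the number of frequent colors. If $j'(v)>0$, fix $j'(v)$ infrequent colors outside $P_v$ on each edge of $E_v$. Any fewer than $j'(v)$ colors avoid at least half of these triples. By a union bound over such color sets, we may assume that they avoid at least $\rho j'(v)|E_v|/10$ triples of type $3$ at the other end.

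Treat the exceptions in increasing order of $j'(v)$, giving each $v$ infrequent colors until it sees $j'(v)$ of them. Earlier choices block at most $j'(v)(\sqrt{\rho_i}\,n+n^{0.1})$ triples, so this is possible. Next give each exception frequent colors until it sees $j(v)$ colors outside $P_v$. Each frequent color has $\Omega(\rho|E_v|)$ pairs of type $3$ available, and the other exceptions take at most $\sqrt{\rho_i}\,n$ of them.

Now the set $Q_v$ of unused colors of $P_v$ is at least as large as the set $E'_v$ of uncolored edges at $v$, and $E_v'\subseteq E_v$. Join $vu\in E_v$ to $c\in P_v$ if $c\in L(vu)$ and $(u,c)$ has type $2$. By (4), each edge has $\mu$ joins to $Q_v$. By (b), each color is missing from $o(\mu)$ lists on $E_v$. So we may assume, by a union bound in Step 1, that each color has $2\mu$ joins, and that any $\mu/2$ edges and $\mu/2$ colors span $\Omega(\rho\mu^2)$ joins.

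Allocate each pair $(u,c)$ of type $2$ to a random one of the stations counted in (3). For fixed $v$, the joins to $Q_v$ survive independently, each with probability at least $q=1/(10\eta_ip_in)$, and $q\rho\mu\ge\log^2n$. If the surviving joins do not match $E'_v$ into $Q_v$, then there are $S\subseteq E'_v$ and $T\subseteq Q_v$ with $|S|+|T|>|Q_v|$ and no surviving join between them. If $|S|\le\mu/2$, then $T$ omits fewer than $|S|$ colors, so there were at least $|S|\mu/2$ joins, and there are $n^{O(|S|)}$ choices of $S,T$. The case $|T|\le\mu/2$ is symmetric. Otherwise we pass to subsets of size $\mu/2$. In each case a union bound shows that failure is unlikely. The matchings complete the coloring. \qed

\section{Proof of Theorem~\ref{thm:main}}

Let $G$ and $k$ be as in the theorem, and let all lists have size $k$. Put $\df(v)=k-d(v)$, so that $\df(v)\le(1/2-\ve)k$. The sum of these numbers is even, and the hypothesis on $e(G-v)$ says that none exceeds half of the sum. So they are the degrees of a loopless multigraph on $V(G)$. We fix one and call its edges \emph{dummy edges}. They are only used for counting.

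Fix a parameter $\eta$. A color $c$ is \emph{tight} at $v$ if $\lambda(v,c)\ge1-\eta$, and $T_c$ is the set of vertices at which it is tight. A \emph{switch of length $\ell$} is a color $c$ together with a walk of length $\ell$ such that $c$ is in all lists on the walk and is tight at neither end.

\subsection{Special cases}

\begin{LEM}\label{lem:slack}
Let $\sigma\ll\eta$. Suppose that at least $\sigma n$ vertices have degree at most $k-\sigma n$, or that there are at least $\sigma n^{\ell+2}$ switches of some length $\ell\in\{1,3,7\}$. Then $G$ has an $L$-coloring.
\end{LEM}

\pf Call an edge \emph{poor at $v$} if the colors with $\lambda(v,c)<1/2$ satisfy $\sum\lambda(v,c)\le2n^{0.1}$, and its list has more than $n^{0.6}$ of them. At most $2n^{0.5}$ edges are poor at $v$. We first find weights $x(e,c)$ summing to $1$ on each edge, and numbers $\omega(e)$, all equal to $(1\pm\eta/3)/k$, such that:
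\begin{enumerate}[(i)]
\item $\sum_{e\ni v}\omega(e)\le d(v)/k$, and $x(e,c)=\omega(e)=1/k$ if $e$ is poor at either end;
\item if $c$ is tight at $v$, the load of $(v,c)$ is the sum of $\omega(e)$ over the edges at $v$ with $c\in L(e)$;
\item all loads are at most $1-\sigma^2$ on a set $V_0$ of $\sigma n/4$ vertices.
\end{enumerate}
Under the first hypothesis we take all these numbers to be $1/k$. Under the second we start from $1/k$ and use every switch with no poor edge; these are at least half of all switches. Put $\tau=\eta/(100kn^{\ell-1})$. For a switch with color $c$, on each odd-numbered edge $e$ we subtract $\tau/k$ from $\omega(e)$ and from every weight on $e$, and add $\tau$ to $x(e,c)$. On the even-numbered edges we do the opposite.

The changes cancel at inner vertices of the walk, so (i) and (ii) hold. A color that is not tight has load at most $1-\eta/2$. At least $\sigma n/4$ vertices are each an end of $\sigma n^{\ell+1}/2$ of the switches. At these vertices $\sum_{e\ni v}\omega(e)\le1-\sigma^2$, which gives (iii).

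Let $V_1$ consist of the vertices outside $V_0$ with at least $\ve|V_0|/2$ neighbors in $V_0$, and let $V_2$ be the rest. Counting edges at $V_0$ gives $|V_1|\ge n/2$, so every vertex has $\ve n$ neighbors in $V_1$. Put $\alpha=\sigma^2$ and choose
$$s_2\ll a_2\ll\eta_2\ll s_1\ll a_1\ll\eta_1\ll s_0\ll\alpha.$$
For $v\in V_i$ with $i\ge1$, let $P_v$ be the set of colors of load at least $1-\eta_i/4$. By (ii), each of them is missing from at most $\eta_ik/2$ lists at $v$. Let $Y_v$ be the set of edges from $v$ to $V_{i-1}$ whose lists contain at least half of $P_v$. Then $|Y_v|\ge\alpha n$.

On each edge from $v\in V_i$ to $V_{i-1}$, choose $\max\{0,k-|P_v|\}$ colors outside $P_v$. Multiply their weights by $1+a_i$, and rescale the edge to total weight $1$. If $|P_v|<0.9k$, this lowers the load of each color of $P_v$ by $\Omega(a_i\alpha)$, and we redefine $P_v=\emptyset$. Conditions (a) and (b) of Lemma~\ref{lem:round} now hold.

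For (c), let $P_v\ne\emptyset$ and $j(v)>0$. Let $E'$ be either the set of all edges at $v$ or the set of edges not poor at $v$. By (i) and (ii), each color of $P_v$ had weight at most $|E'|/k$ on $E'$ before the last change. So the other colors had weight at least
$$|E'|(1-|P_v|/k)\ge(1-n^{-0.4})j(v).$$
The change on $Y_v$ adds $\Omega(a_i\alpha j(v))$ to this. If $i=1$, the changes on edges to $V_2$ remove at most an $a_2$ proportion. So the result is at least $(1+s_i)j(v)$. If $w(v)<n^{0.1}$, then each edge not poor at $v$ has at most $n^{0.6}+4n^{0.1}$ colors outside $P_v$. Thus (c) holds, and Lemma~\ref{lem:round} applies. \qed

\begin{LEM}\label{lem:common}
Let $\eta\le\gamma$. Suppose that all but $\gamma n$ vertices have degree at least $k-\gamma n$. Let $K$ be a set of $\kappa$ colors with $k-\gamma n\le\kappa\le k$, each tight at all but $\gamma n$ vertices. Then $G$ has an $L$-coloring.
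\end{LEM}

\pf Choose $\gamma\ll\gamma_1\ll\dots\ll\gamma_5\ll\theta$. We color a sparse set of edges so that each vertex has enough reliable colors left, correct the parities, and finish with Lemma~\ref{lem:exact}(a).

\step{Step 1: Palettes.} Call $v$ \emph{typical} if $d(v)\ge k-\gamma n$ and all but $\gamma_1n$ colors of $K$ are tight at $v$. At most $\gamma_1n$ vertices are atypical. Call $v$ \emph{loose} if $\dev(v)\ge\gamma_4n$; such a vertex is atypical. A \emph{hole} is a pair $(v,t)$ with $t\in K$, $v$ not loose, and $\lambda(v,t)<\theta$. Each color has at most $\gamma n$ holes.

A color is \emph{multiple} if it has at least two holes. Let $h$ be the total number of holes of multiple colors. If $h\ge\gamma_2n$, put $J=4\gamma_1n$. Otherwise remove the multiple colors from $K$, so that $h=0$, and put $J=2\gamma_2n$. Let $K_v$ be the set of colors of $K$ with no hole at $v$. For typical $v$, both $k-|K_v|$ and $\sum_{c\notin K}\lambda(v,c)$ are at most $J$.

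Call $c\notin K$ \emph{rare} if $\lambda(v,c)\ge\theta$ for fewer than $n/100$ vertices. Only $O(J/\theta)$ colors outside $K$ are not rare. Let $R$ be the set of vertices $z$ that are not loose and have at least $\gamma_5n$ rare colors with $\lambda(z,c)\ge1-\theta$. For $z\in R$, let $O_z$ be a largest set of such colors with $|K_z|+|O_z|\le k$. Put $O_v=\emptyset$ for $v\notin R$. Set
$$P_v=K_v\cup O_v,\qquad j(v)=k-|P_v|.$$
Then $j(v)\le J$ if $v$ is typical or loose, and $0\le j(v)\le2\gamma_5n$ always. Each $z\in R$ is atypical, has $j(z)\le2\gamma_4n/\theta$, and has at least $\gamma_5n/3$ holes. If $v$ is not loose, then $\sum_{c\in P_v}(1-\lambda(v,c))\le2\gamma_4n/\theta$.

\step{Step 2: A sparse coloring.} Choose a random partition of $V(G)$ into halves $A\supseteq R$ and $B$. We may assume that each vertex has at least $(1/2+\ve/2)n/2$ neighbors in the other half. If $R=\emptyset$, we may also assume that $B$ contains at least $h/3$ holes of multiple colors. Let $h_B$ be the number of all holes in $B$.

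Let $H$ consist of the edges $ab$ between $A$ and $B$ that have a typical end. Choose $S(ab)\subseteq L(ab)\setminus(K_a\cap K_b)$ to contain exactly
\begin{equation}\label{eq:S}
k-|O_a|-|K_a\cap K_b|=j(a)+|K_a\setminus K_b|
\end{equation}
colors outside $O_a$, or, if $a\in R$, these and at most $j(b)$ further colors, so that at least $j(b)$ of its colors lie outside $K_b$. For $a\notin R$ the last condition is automatic. Also, at least $j(a)$ colors of $S(ab)$ lie outside $P_a$.

We modify these sets so that no rare color can be used too often. A triple of $S(uv)$ is \emph{light} if $u,v$ are typical, its color $c$ is outside $K$, and $\lambda(u,c),\lambda(v,c)<\theta$. For typical $v$, let $r(v)\le2J$ be the largest integer such that $\beta n$ edges of $H$ at $v$ have at least $r(v)$ light triples each. An edge $uv$ between typical vertices is \emph{rich} if it has more than $\min\{r(u),r(v)\}$ light triples. There are at most $\beta n^2$ rich edges. So the set $Y$ of vertices with more than $\sqrt\beta n$ rich edges has size at most $2\sqrt\beta n$.

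Let $m=\lceil\log^3n\rceil$. Each typical $v$ fixes $\beta n$ edges as above and $r(v)$ light triples on each, and picks $mr(v)$ of these triples independently at random. Discard the picks on edges picked more than once. With high probability:
\begin{enumerate}[---]
\item each $v$ retains at least $mr(v)/2$ of its picks and meets at most $10mJ/\beta$ picked edges;
\item each pair lies in at most $\log^2n$ picks, and each color in at most $n/100$.
\end{enumerate}
Indeed, the expected number of picks containing a given pair is $O(m\theta)$. On an edge with a retained pick, keep only that triple. Among the other edges not meeting $Y$, delete the rich ones, and delete the light triples from the rest.

The four classes at $v$ are the colors outside $P_v$, the multiple colors of $K_v$, the other colors of $K_v$, and $O_v$. For a partial coloring, write $f_0(v),f_1(v),f_2(v),f_3(v)$ for the numbers of colors used at $v$ from these classes. Put $J'=100J/\beta$, $D=\ve n/10$ and $\mu=\beta/100$. We claim that some proper partial coloring from the sets $S(e)$ satisfies
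\begin{equation}\label{eq:bounds}
j(v)\le f_0(v)\le j(v)+J',\qquad f_1(v),f_2(v),f_3(v)\le J',
\end{equation}
and the following.
\begin{enumerate}[(I)]
\item If $h=0$, then $\sum_{a\in A}(f_0(a)-j(a)+f_2(a))\ge h_B$.
\item If $h>0$, then $f_1$ sums to at most $\mu h$ on each of $A$ and $B$. Moreover, there are integers $0\le y_a\le\min\{f_0(a)-j(a),\lceil h_B/D\rceil\}$, for $a\in A\setminus R$, with $\sum y_a+\sum_{a\in A}f_2(a)\ge h_B-\mu h$.
\end{enumerate}

These are bounds on arcs in a network as in Lemma~\ref{lem:flow}, with $M=3\gamma_5n$. Each sum is the flow through one auxiliary node. In (II), the class arc carrying $f_0(a)$ is fed by one arc with lower bound $j(a)$ and one arc carrying $y_a$.

Given $F$ as in that lemma, Hall's theorem gives $D$ disjoint perfect matchings of $H$ that avoid $F$ and the picked edges. Give weight $1/D$ to each triple on these matchings and weight $2/m$ to each retained pick. All loads are at most $1$, because the pairs of a pick receive only $O(\theta)$ from the matchings. The picks at $v$ weigh at least $r(v)$, which makes up for the deleted light triples. This gives the lower bound in \eqref{eq:bounds}. The upper bounds hold because the average of $j$ over the $D$ partners of a vertex is at most $2J$.

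If $h=0$, then $|K_a\setminus K_b|$ is the number of holes at $b$, so \eqref{eq:S} gives (I). If $h>0$, let $y_a$ be the average of $|K_a\setminus K_b|$ over the partners $b$ of $a$, minus $f_1(a)+f_2(a)$. Compared with (I), we lose $O(\gamma h)$ for holes shared by partners, and at most $|R|\lceil h_B/D\rceil=O(\gamma_1(n+h))$ at $R$. The total of $f_1$ is $O(\theta h)$, by the definition of a hole. All three quantities are $o(h)$, so (II) holds. Lemma~\ref{lem:flow} proves the claim.

An edge that receives a rare color $c$ is picked, meets $Y$, has an atypical end, or has an end with $\lambda(v,c)\ge\theta$. Hence $c$ is used on at most $n/40$ edges.

\step{Step 3: Parity.} Let $\Lambda_v$ be the set of unused colors of $K_v$. The number of unused colors of $P_v$ exceeds the number of uncolored edges at $v$, including dummy edges, by $s(v)=f_0(v)-j(v)\in[0,J']$. We will delete $s(v)$ colors at each $v$, and give each remaining color of $O_v$ a \emph{label} in $K$. A color in $\Lambda_v$ is its own label. Our aim is that each label occurs an even number of times.

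Choose a random $K^*\subseteq K$ of density $\beta$. We may assume that $|K^*|\le2\beta k$, that it contains at least a $\beta/2$ proportion of the holes at each $z\in R$, and that its multiple colors have at least $\beta h/2$ holes. For $z\in R$, use each unused $t\in K\setminus K^*$ with a hole at $z$ as the label of one unused color of $O_z$. Call these labels \emph{standard}. The other unused colors of $O_z$ are \emph{free}; there are between $\beta\gamma_5n/10$ and $3\beta k$ of them.

For $t\in K$, let $a_t$ be the number of its holes in $A$, not counting those joined to a non-hole by an edge of color $t$ and those with a standard label. Define $b_t$ likewise for $B$. The number of occurrences of the label $t$ in $A$ minus the number in $B$ is $b_t-a_t$. Call $t$ \emph{odd} if $a_t+b_t$ is odd. Let $s_A,s_B$ be the sums of $s(v)$ over $A,B$, and let $\phi$ be the number of free colors. Both halves have the same total uncolored degree, so
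\begin{equation}\label{eq:balance}
s_B+\phi-s_A=\sum_t(a_t-b_t).
\end{equation}
We regard each free color as a \emph{unit}, and give each vertex $v$ a further $s(v)$ units. A free color can take any label. A unit at $v$ can take $t\in\Lambda_v$ by deleting $t$ from $\Lambda_v$. Either action changes the parity of that label. A vertex $z\in R$ can also \emph{cancel} one of its units against one of its free colors, which preserves \eqref{eq:balance}. We must dispose of all units.

\step{Case 1: $h=0$.} An odd color has one hole, and lies in $\Lambda_v$ for every other vertex $v$. By (I), $s_A\ge\sum b_t$. Give the colors with $b_t=1$ to units at $A$, and cancel the remaining units at $R$. By \eqref{eq:balance}, we can give the colors with $a_t=1$ to free colors or units at $B$. We can then match the remaining units at $A$ with the remaining free colors and units at $B$.

\step{Case 2: $h>0$.} Cancel all units at $R$. By (II) we still have $s_A\ge\sum y_a\ge\sum b_t-\mu h$. By \eqref{eq:balance}, the number of units is at least $\sum(a_t+b_t)-2\mu h$. Let the multiple colors of $K^*$ have $h^*\ge50\mu h$ holes. There are at most $h^*/2$ such colors, and their values $a_t+b_t$ sum to at least $h^*-2\mu h$. Hence the number of units exceeds the number of odd colors by at least $\mu h$.

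We check Hall's condition for giving the odd colors to distinct units. Let $\Omega$ be a nonempty set of odd colors, and let $W$ be the set of vertices $v\notin R$ with $\Lambda_v\cap\Omega=\emptyset$. Only units at $W$ are unable to take a color of $\Omega$. So we may assume that $|W|>\mu h/J'$. For each $t\in\Omega$, the size of $W$ is at most twice the number of holes of $t$. Therefore all colors of $\Omega$ are multiple, $|W|\le2\gamma n$, and $|\Omega|\le2h/|W|\le2J'/\mu$. If $R\ne\emptyset$, there are more than $|\Omega|$ free colors. If $R=\emptyset$, the number of units outside $W$ is at least
$$\sum y_a-|W|\lceil h_B/D\rceil\ge h/3-2\mu h-o(h)>|\Omega|.$$
So the odd colors can be assigned. At least $\mu h\ge2J'$ units remain, and their number is even by \eqref{eq:balance}. We match them so that no two units at the same vertex are matched, except possibly free colors.

\smallskip
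In both cases, matched units take a common label. There are at least $k/2$ choices, so we can do this using each label $O(J')$ times.

\step{Step 4: Completion.} Call each remaining color at $v$, with its label, a \emph{slot}. The number of slots at $v$ equals the number of uncolored edges at $v$, including dummy edges, and each label occurs an even number of times. A \emph{move} colors an edge $uv$ with a color $c\in L(uv)$ unused at both ends, and deletes one slot at each end. The two slots have the same label, and a slot with color $c$ must be among those deleted. For a dummy edge we only delete the slots. Moves preserve the two properties above. We make them in three rounds.

First, consider each slot $t\in K$ at a vertex $v$ that is not loose and has $\lambda(v,t)<1-\theta$. We use $t$ on an edge from $v$ to a typical vertex. There are at most $\gamma n^2$ such slots, at most $2\gamma_4n/\theta^2$ at any vertex, and at least $\theta n/3$ choices each time. So we can choose each typical vertex $O(\gamma n/\theta)$ times.

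Second, we treat the edges with two atypical ends, the edges with two typical ends whose lists miss more than $\theta n$ colors of $K$, and the edges at an atypical vertex $z$ that is not loose whose lists miss more than $\theta n$ colors of $P_z$. A typical vertex meets $O(\gamma_1n/\theta)$ of them, and any vertex meets $o(n)$. We forbid colors and labels already used in $\gamma_2n$ of these moves; there are $o(n)$ of those.

For such an edge $uv$, all but $5\beta k$ colors of $K$ are labels at both ends. Ignore the colors that were free at either end. A color $c\in L(uv)\cap K$ that is a label at both ends gives a move with label $c$. A color outside $K$ that is a slot at no more than one end gives a move with its standard label, if the other end has that label, or with any common label if it is not a slot. If none of these moves is allowed, then at least $0.9k$ colors have standard labels at both $u$ and $v$. The two ends then share an allowed standard label. We permute the standard labels at each end so that one allowed color of the list has that label at both, and use it.

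Third, we treat the dummy edges, again avoiding labels used $\gamma_2n$ times. Each vertex has at least $(1-3\beta)k$ distinct labels before this round and at most $(1/2-\ve)k$ dummy edges, so a common label always exists.

We now finish the atypical vertices one at a time. Their uncolored edges go to typical vertices. Throughout, a typical vertex has at most $\gamma_3n$ colored edges and lacks at most $\gamma_3n$ labels, and each label is missing at no more than $\gamma_3n$ typical vertices.

Let $z$ be atypical and not loose. Join an edge $zy$ to a slot at $z$ if the color of the slot is in $L(zy)$ and is unused at $y$, and its label is present at $y$. By the first two rounds and the bound on rare colors, every edge is joined to more than half of the slots, and every slot to more than half of the edges. A perfect matching gives the required moves.

Let $z$ be loose, with $m'$ uncolored edges. A color of $L(zy)$ is \emph{available} if it is unused at both ends, and is either outside $K$ or a label at both ends. Each edge has at least $m'-O(\gamma_3n)$ available colors. We can color $3\gamma_3n$ edges with distinct available colors outside $K$. Otherwise K\"onig's theorem and \eqref{eq:dev} would give $\dev(z)=O(\gamma_3n)$.

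The other edges have distinct available colors as well. Indeed, a set violating Hall's condition contains all but $O(\gamma_3n)$ edges at $z$. Its available colors, the colors used at $z$, and the at most $k-m'$ labels missing at $z$ would again give $\dev(z)=O(\gamma_3n)$. An edge colored from $K$ takes its own color as label. At least $3\gamma_3n$ edges remain, and equally many labels at $z$. Hall's theorem matches each of these edges to a label present at its other end.

Only typical vertices now have slots. Let $V_t$ be the set of those with slot $t$. Lemma~\ref{lem:exact}(a), with $2\theta$ in place of $\theta$, colors the remaining edges. \qed

\begin{LEM}\label{lem:stars}
Let $\eta\le\gamma\ll\alpha$. Suppose that all but $\gamma n$ vertices have degree at least $k-\gamma n$. Let $K$ be a set of $\kappa=k-2p$ colors, where $p\ge\alpha n$, each tight at all but $\gamma n$ vertices. Let $\tau(v)$ count the tight colors at $v$ outside $K$. Suppose that $\sum_v|\tau(v)-p|\le\gamma n^2$, and that all but $\gamma n^3$ triples with colors outside $K$ are tight at exactly one end. Then $G$ has an $L$-coloring.
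\end{LEM}

\pf Choose $\gamma\ll\gamma_1\ll\dots\ll\gamma_7\ll\theta\ll\zeta\ll\zeta'\ll\alpha$, and put $J=\gamma_5n$. Most edges will be oriented and colored with a color belonging to their tail. We must ensure that there are enough such colors.

\step{Step 1: Structure.} Call $c\notin K$ a \emph{star color} if at most $\gamma_1n^2$ of its triples fail to be tight at exactly one end. At most $\gamma_1n$ colors outside $K$ are not star colors. A star color has $|T_c|\le n/2$, as otherwise $T_c$ would span $\ve n^2/4$ edges. Let $K_v$ be the set of tight colors of $K$ at $v$. Let $O_v$ be the set of star colors that are tight at $v$ and at no more than $\gamma_2n$ of its neighbors. A triple $(uv,c)$ is \emph{extra} if
$$c\notin(K_u\cap K_v)\cup O_u\cup O_v.$$
There are at most $\gamma_2n^3$ extra triples, and at most $\gamma_2n^2$ in each star color. So all but $\gamma_3n$ vertices $v$ are \emph{typical}, meaning that $d(v)\ge k-\gamma n$, $|K_v|\ge\kappa-\gamma_3n$, $|O_v|=p\pm\gamma_3n$, and $v$ meets at most $\gamma_3n^2$ extra triples.

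A color $c$ is \emph{costly} on an edge $zy$, as seen from $z$, if $y$ is atypical, or $c\in O_y$, or $c$ is in at least $\gamma_4n$ extra triples at $y$. Otherwise it is \emph{cheap}. If $y$ is typical, at most $p+\gamma_4n$ colors are costly.

Let $X_1$ be the set of vertices with $\df(v)\ge J/\alpha$. Let $X_2$ be the set of other vertices $v$ for which there is no set $C_v$ of at most $k-p+J$ colors that contains all but $J$ cheap colors on all but $J$ edges at $v$. Put $X=X_1\cup X_2$ and $V'=V(G)\setminus X$. Every vertex of $X$ is atypical, since $C_v=K_v\cup O_v$ works for typical $v$.

Let $v\in V'$ be atypical. On all but $2J$ edges $vy$, the list has at least $k-p-J$ cheap colors. Such a list contains all but $O(J)$ colors of $C_v$ as cheap colors, and differs from $C_v\cup O_y$ in $O(J)$ colors. Redefine $K_v$ and $O_v$ to be the colors of $K$ and the star colors, respectively, that lie in $C_v$ and are present and cheap on all but $\sqrt{\gamma_5}\,n$ edges at $v$. Update the extra triples, but not the costly colors.

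Call an edge $uv$ inside $V'$ \emph{good} if it has a typical end, $|O_u\cap O_v|\le\gamma_6n$, and $L(uv)$ differs from $(K_u\cap K_v)\cup O_u\cup O_v$ in at most $\gamma_6n$ colors. Every $v\in V'$ now satisfies:
\begin{enumerate}[(i)]
\item $|K_v|+|O_v|=k-p\pm\gamma_6n$;
\item each color of $K_v\cup O_v$ is in $L(vy)\setminus O_y$ for all but $\gamma_6n$ neighbors $y\in V'$;
\item at least $k-\gamma_6n$ edges at $v$ are good.
\end{enumerate}

\step{Step 2: The edges at $X$.} Select each dummy edge inside $X_1$ with probability $\kappa/k$, or select none if $\kappa<n^{0.7}$. Since $\df(v)\le(1/2-\ve)k$, we can label the selected edges properly and greedily with colors of $K$. Let $u_X$ be the number of unlabeled dummy edges inside $X$.

We color all edges of $G$ at $X$ so that no vertex uses one of its labels on an edge to $V'$, and
\begin{equation}\label{eq:cost}
u_X+(\text{number of costly edges from $X$ to $V'$})\le|X|(p-J/2).
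\end{equation}
Throughout this step, a vertex of $V'$ sees at most $|X|\le\gamma_3n$ colors, and each color appears at no more than $|X|$ vertices of $V'$. We call the pairs used at $V'$ \emph{blocked}.

First consider the vertices $z\in X_2$ with $\dev(z)<\gamma_4n$. Let $P_z$ be the set of top colors with $\lambda(z,c)>1/2$, and let $j(z)=k-|P_z|\le2\gamma_4n$. In increasing order of $j(z)$, color $j(z)$ edges from $z$ to $V'$ with colors outside $P_z$. Every list has $j(z)$ such colors, and if $j(z)>0$ each of them is in at most half of the lists at $z$. So there are always at least $j(z)k/3$ candidate triples, of which at most $j(z)|X|$ are blocked. Then color the edges inside $X$ greedily, and finish the vertices of $X$ one at a time.

Let $z\in X_1$ have $\nu$ unlabeled dummy edges. We may assume that $\nu\ge3J/2$, and that at most $p+n^{0.7}$ of them lie inside $X_1$. The lists, without the labels at $z$, exceed $d(z)$ in size by at least $\nu$. So we can color the edges at $z$ greedily, using cheap colors for as long as possible. This leaves at most $\max\{0,p-\nu\}+O(\gamma_4n)$ costly edges. Adding half of the unlabeled dummy edges at $z$ inside $X_1$, we get at most $p-J/2$.

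Let $z\in X_2$. We first color or set aside $o(J)$ edges as follows.
\begin{enumerate}[---]
\item If $\dev(z)<\gamma_4n$, use greedily all unused colors of $P_z$ with $\lambda(z,c)<1-\sqrt{\gamma_4}$. Also color the edges whose lists miss more than $\sqrt{\gamma_4}\,k$ colors of $P_z$.
\item If $\dev(z)\ge\gamma_4n$, K\"onig's theorem lets us color $\gamma_4n/10$ edges with distinct colors that are not top. Each of these colors is missing from at least $0.9\gamma_4n$ lists at $z$. So there are $|X|+1$ uncolored edges that each miss more than $|X|$ of them. Set these edges aside.
\end{enumerate}
Next, color $k-p+J/2$ further edges with distinct cheap colors. If this were impossible, K\"onig's theorem would give a cover of the available cheap triples by fewer than $k-p+J/2$ edges and colors. Some edge to a typical vertex is not in the cover, so the cover has at least $k-p-o(J)$ colors, and hence at most $J/2+o(J)$ edges. Its colors, with those already used at $z$, would form a set $C_z$, contrary to $z\in X_2$.

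If $\dev(z)<\gamma_4n$, at least $p/2$ edges remain, and at least as many unused colors of $P_z$. Each edge excludes $o(p)$ of these colors and each color excludes $o(p)$ edges, so Hall's theorem finishes $z$. If $\dev(z)\ge\gamma_4n$, we finish greedily, coloring the edges set aside last. In both cases at most $p-\df(z)-J/2$ edges are costly. Summing over $X$ gives \eqref{eq:cost}.

\step{Step 3: The count.} For each color $c$, let $M_c$ be a matching of extra triples inside $V'$ that avoids the blocked pairs. For $c\notin K$, let $\val_c(M_c)$ be $|M_c|$ plus the number of unblocked pairs $(v,c)$ with $v\in V'$ and $c\in O_v$. For $c\in K$, let $\val_c(M_c)$ be $|M_c|$ plus half the number of unblocked, uncovered pairs $(v,c)$ with $v\in V'$ and $c\in K_v$, rounded down. We find edge-disjoint matchings $M_c$, with at most $\gamma_6n\log^2n$ edges at each vertex in total, such that
\begin{equation}\label{eq:count}
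\sum_c\val_c(M_c)\ge e(G[V']).
\end{equation}

Start with empty matchings, and suppose that \eqref{eq:count} fails by $b>0$. If $|V'|$ is odd, fix a typical vertex $y_0$ and omit it. By Dirac's theorem there are $D=\ve n/4$ disjoint perfect matchings $N$ of the rest of $V'$, consisting of good uncolored edges. Let $N_c$ be the set of extra triples of color $c$ on $N$ that avoid the blocked pairs.

We claim that $\sum_c\val_c(N_c)$ is at least $e(G[V'])$ on average over $N$. If $X=\emptyset$, then $\val_c(N_c)$ is at least the number of lists on $N$ containing $c$, so the sum is at least $kn/2$. In general we start from $k|V'|/2$ and subtract three kinds of loss.
\begin{enumerate}[---]
\item The vertex $y_0$, if there is one, contributes $|O_{y_0}|+|K_{y_0}|/2$ in place of $k/2$. Including rounding, this loses $O(\gamma_3n)$.
\item Let $t\in K$ label $n_t$ dummy edges. It is blocked at no more than $|X|-2n_t$ vertices, and this bound has the parity of $|V'|$. So these blocked pairs lose at most $|X|/2-n_t$ in $\val_t$, after rounding.
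\item A costly edge from $X$ loses at most $1$ more, by blocking a color of some $O_y$ or an extra triple on $N$. A cheap edge loses $O(\gamma_4)$ on average.
\end{enumerate}
On the other hand, counting with the dummy edges gives
$$e(G[V'])\le k|V'|/2-k|X|/2+|X|^2+\sum_tn_t+u_X.$$
Since $k/2=\kappa/2+p$, the claim follows from \eqref{eq:cost}.

Call $c$ \emph{eligible} if $\val_c(M_c)$ is below the average of $\val_c(N_c)$. Suppose that $\val_c(N_c)-\val_c(M_c)=g>0$. Then $M_c\triangle N_c$ contains at least $g/3$ disjoint \emph{improvements}, each consisting of one or two path components along which switching increases $\val_c$. For $c\notin K$ these are augmenting paths. For $c\in K$, note that $\val_c$ is the floor of half of a quantity that differs by a constant from the number of covered vertices $v$ with $c\notin K_v$; we group the paths that increase this number.

There are thus at least $Db/3$ improvements in eligible colors. Apply one chosen uniformly at random. The degree of a vertex grows only if it ends a path on an extra triple of $N$. As good edges have at most $\gamma_6n$ extra triples, this has probability at most $3\gamma_6n/b$. Each step reduces $b$. Summing over $b$ and applying Chernoff's bound, we reach \eqref{eq:count} within the stated degree bound. A star color is eligible only while $|M_c|=O(\gamma_3n)$.

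Color $M_c$ with $c$. Let $O'_v$ be the set of unused colors of $O_v$. For $t\in K$, let $V_t$ be the set of $v\in V'$ at which $t\in K_v$ is unused. Then
\begin{equation}\label{eq:cap}
\text{the number of uncolored edges is at most }\sum_{v\in V'}|O'_v|+\sum_{t\in K}\lfloor|V_t|/2\rfloor.
\end{equation}
Each remaining edge $uv$ that is not good has at least $p/2$ unused colors outside $O_u$. Using any one of them preserves \eqref{eq:cap}. We color these edges greedily, choosing a least used color each time. Each vertex of $V'$ now has at most $\gamma_7n$ colored edges, and each star color and each color of $K$ appears at no more than $\gamma_7n$ vertices.

\step{Step 4: Completion.} At each atypical $z\in V'$, independently direct each uncolored edge into $z$ with probability $p/k$, direct it out of $z$ with probability $p/(2k)$, and otherwise leave it undirected. For each $t$ with $z\in V_t$, color an undirected edge from $z$ to a typical vertex of $V_t$ with $t$. This is possible by (ii), as there are at least $\kappa+p/3$ undirected edges. Direct the remaining edges at $z$ outwards.

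Delete one vertex from each odd $V_t$, using each vertex at most twice. Apply Lemma~\ref{lem:exact}(b), with $d=k$, to the uncolored edges between typical vertices. These operations preserve \eqref{eq:cap}, so at most $\sum|O'_v|$ edges remain uncolored.

Orient the edges between typical vertices at random. At each vertex, the uncolored ones differ in $O(\zeta n)$ edges from the complement of the random graph $H$ in Lemma~\ref{lem:exact}(b). So with high probability the uncolored edges have these properties:
\begin{enumerate}[---]
\item each $v\in V'$ has out-degree $|O'_v|\pm O(\zeta n)$;
\item for each $v$ and each star color $c$, at most $pn/(2k)+O(\zeta n)$ in-neighbors $u$ of $v$ have $c\in O_u$;
\item there are at least $\alpha^3n$ directed paths of length two from any vertex of $V'$ to any other.
\end{enumerate}
While some $u$ has out-degree greater than $|O'_u|$, some $v$ has out-degree less than $|O'_v|$. Reverse a path of length two from $u$ to $v$, choosing a least used middle vertex. This process changes at most $\zeta'n$ edges at each vertex. Choose $P_u\subseteq O'_u$ with size equal to the final out-degree of $u$.

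Split each $v\in V'$ into $v^+$, carrying its out-edges, and $v^-$, carrying its in-edges. Give the edge directed from $u$ to $v$ the colors of $(L(uv)\cap P_u)\setminus O_v$ that are unused at $v$, with equal weights. Its list has size $|P_u|-O(\gamma_7n)\ge p-O(\zeta'n)$. By (ii), each color of $P_u$ is missing from $O(\gamma_7n)$ lists at $u^+$, and its load there is $1\pm O(\gamma_7/\alpha)$. Every load at $v^-$ is at most $n/(2k)+o(1)\le1-\ve$.

Apply Lemma~\ref{lem:round}, with $\alpha/2$ in place of $\alpha$ and $\zeta'\ll\eta_2$. Here $V_0$ consists of the vertices $v^-$, $V_1$ consists of the vertices $u^+$ with the sets $P_u$, and $V_2=\emptyset$. The colors at $v^+$ lie in $O_v$ and those at $v^-$ do not. So the resulting coloring completes an $L$-coloring of $G$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\pf Choose $\sigma\ll\eta\ll\gamma'\ll\gamma_0\ll\gamma\ll\alpha$. By Lemma~\ref{lem:slack}, we may assume that all but $\sigma n$ vertices have degree more than $k-\sigma n$, and that there are fewer than $\sigma n^{\ell+2}$ switches of each length $\ell\in\{1,3,7\}$. In particular, at most $\sigma n^3$ triples are tight at neither end.

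For a color $c$, let $q_c$ count the paths $yuv$ in $G$ with $y\notin T_c$ and $u,v\in T_c$. Call $c$ \emph{mixed} if $q_c\ge\gamma'n^3$. For such a color, at least $\gamma'n/2$ vertices $v$ each end $\gamma'n^2/2$ of these paths. Any two vertices are joined by $\Omega(n^2)$ walks of length three. So there are $\Omega(\gamma'^4n^8)$ walks $yuvww'v'u'y'$ in which $yuv$ and $y'u'v'$ are paths of this kind.

If $w\in T_c$ for at least half of these walks, then every edge of those walks has an end in $T_c$. Otherwise there are $\Omega(\gamma'^4n^4)$ walks $yuvw$ with $w\notin T_c$, and again every edge has an end in $T_c$. At most $\eta n^2$ edges with an end in $T_c$ lack $c$. So $c$ is the color of at least $\gamma'^5n^{\ell+1}$ switches of length $\ell$, for $\ell=3$ or $7$. Hence at most $2\sigma n/\gamma'^5$ colors are mixed.

Let $c$ be a color that is not mixed. If $|T_c|>n/2$, then every vertex has $\ve n$ neighbors in $T_c$, and so $|V(G)\setminus T_c|=O(\gamma'n)$. If $|T_c|\le n/2$, then every vertex has $\ve n$ neighbors outside $T_c$, and so $e(G[T_c])=O(\gamma'n^2)$.

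Let $K$ be the set of colors that are tight at all but $\gamma_0n$ vertices, and put $\kappa=|K|$. Since $\sum_c|T_c|\le2n^2$, we have $\kappa=O(n)$, and at most $2n/\gamma_0$ colors have $|T_c|>\gamma_0n$. The colors with $|T_c|\le\gamma_0n$ satisfy $\sum|T_c|^2\le2\gamma_0n^3$. Therefore
$$\sum_{c\notin K}e(G[T_c])=O(\gamma_0n^3).$$
If $\kappa\ge k-2\alpha n$, we apply Lemma~\ref{lem:common}, with $2\alpha$ in place of $\gamma$, to a subset of $K$ of size $\min\{\kappa,k\}$.

Otherwise put $p=(k-\kappa)/2\ge\alpha n$, and define $\tau(v)$ as in Lemma~\ref{lem:stars}. All but $O(\gamma_0n^3)$ triples with colors outside $K$ are tight at exactly one end. Counting the colors in each list gives
$$\sum_{uv\in E(G)}|\tau(u)+\tau(v)-2p|=O(\gamma_0n^3).$$
For a triangle $uvw$, the number $2|\tau(u)-p|$ is at most the sum of the terms for its three edges. Each vertex lies in $\Omega(n^2)$ triangles and each edge in at most $n$. So $\sum_v|\tau(v)-p|=O(\gamma_0n^2)$, and Lemma~\ref{lem:stars} completes the proof. \qed

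\section{Proofs of Theorems~\ref{thm:even} and~\ref{thm:all}}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
If $G$ has no overfull subgraph, apply Theorem~\ref{thm:main} with $k=\Delta(G)$. Otherwise $\chi'(G)=\Delta(G)+1$, and we apply it with $k=\Delta(G)+1$. This is allowed because
$$e(G-v)\le\min\{\Delta(G),n-2\}(n-1)/2\le(\Delta(G)+1)(n-2)/2.$$
In both cases $\chi'_\ell(G)\le k\le\chi'(G)\le\chi'_\ell(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For even $n$, both statements follow from Theorem~\ref{thm:even}. Let $n$ be odd, and put $k=\Delta(G)+1\le n$ and $d=\lceil(1/2+\ve/2)(n+1)\rceil$. Form $G'$ by joining a new vertex $z$ to $d$ vertices of $G$. Then $\Delta(G')\le k$ and $\delta(G')=d$.

Among the numbers $k-d_{G'}(v)$, the largest is $k-d$, attained at $z$. The others sum to at least $n-d\ge k-d$, since each vertex not joined to $z$ contributes at least $1$. This is equivalent to $e(G'-v)\le k(n-1)/2$ for all $v$. By Theorem~\ref{thm:main}, $G'$ is $k$-edge-choosable, and hence so is $G$. Finally, a regular graph of odd order and positive degree is overfull, so in that case $\chi'(G)=k$.
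\end{proof}

\end{document}
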